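\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nc}{\mathsf{nc}}
\newcommand{\cy}{\mathsf{cy}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title[Roots of unity and $\A$-freeness]{Invariant random matrices and roots of unity:\\ a short proof of asymptotic $\A$-freeness}
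\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabriel proved that two independent families of random matrices which converge in $\A$-distribution are asymptotically $\A$-free when one of them is invariant under the group attached to $\A$. This group is the symmetric, hyperoctahedral, bistochastic, orthogonal or unitary group, and his proof goes through five duality theorems of Schur--Weyl type. We give a short proof which assumes none of them and treats the five groups together. The coefficient of a partition in an invariant tensor is found by evaluating the tensor on vectors made of roots of unity. If the partition is not in $\A$, an explicit element of the group changes the sign of this value, so the coefficient is zero. The same expansion gives Gabriel's theorems on invariant L\'evy processes and on freeness at higher orders.
\end{abstract}

\keywords{Random matrices, notions of freeness, cumulants, partitions, Good's formula}

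\maketitle
\tableofcontents

\section{Introduction}

The main theorem of Gabriel's article \cite{Gab2}, Theorem 5.1 there, carries Voiculescu's asymptotic freeness over from the unitary group to four of its subgroups. We give a short proof of it, with the same hypotheses and the same conclusion. The proof occupies Sections \ref{sec:roots} and \ref{sec:main} and uses two elementary lemmas from Section \ref{sec:def}. No result of \cite{Gab1,Gab2} and no theorem of invariant theory is assumed. Beyond linear algebra, it only needs the existence of Haar measure.

\subsection{Some background on invariant matrices}

Our random matrices are complex, of size $N\times N$, and their entries have moments of all orders. A family of them is \emph{invariant} under a group if its law does not change when all its members are conjugated by the same element of the group.

Voiculescu \cite{Voi} showed that independence and unitary invariance lead to freeness as $N\to\infty$. For a smaller group, traces of products no longer suffice to describe the limit. In \cite{Gab2} they are replaced by moments indexed by a class $\A$ of partitions of the sets $\{1,\dots,k,1',\dots,k'\}$, and each class has its own notion of freeness. A partition belongs to $\A$ when all its blocks are allowed by Table \ref{table}.

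\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
$\A$ & Allowed blocks & Group $\G(\A)(N)$\\
\hline
$\PP$ & all & $\mathfrak S(N)$, permutation matrices\\
$\mathcal H$ & even size & $H(N)$, signed permutation matrices\\
$\mathcal Bs$ & size $1$ or $2$ & $B(N)$, orthogonal matrices fixing $(1,\dots,1)$\\
$\mathcal B$ & size $2$ & $O(N)$\\
$\mathfrak S$ & pairs $\{i,j'\}$ & $U(N)$\\
\hline
\end{tabular}
\medskip
\caption{The five classes and their groups.}
\label{table}
\end{table}

Each of these groups is a compact subgroup of $U(N)$ and contains $\mathfrak S(N)$. The two further groups listed in \cite{Gab2} are obtained by adjoining $-\mathrm{Id}$, which acts trivially by conjugation. Throughout, $\A$ is one of the five classes.

\subsection{Outline of the article}

\subsubsection{Roots of unity}
Section \ref{sec:roots} contains the one step where the groups have to be examined.

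\begin{result}
For $N\geq 2k$, an invariant tensor of order $k$ is a linear combination of partitions in $\A$. Up to a constant, each coefficient is the value of the tensor on an explicit tuple of vectors (Theorem \ref{th:expansion}).
\end{result}

\subsubsection{Asymptotic freeness}
In Section \ref{sec:main} we multiply two such expansions.

\begin{result}
Two independent families which converge in $\A$-distribution, one of which is $\G(\A)$-invariant, are asymptotically $\A$-free (Theorem \ref{th:main}).
\end{result}

\subsubsection{L\'evy processes and fluctuations}
Sections \ref{sec:levy} and \ref{sec:fluct} are applications, and the main proof does not depend on them.

\begin{result}
Invariant L\'evy processes converge when their generators do (Theorem \ref{th:levy}). Asymptotic $\A$-freeness holds to every order in $1/N$ to which the moments can be expanded (Theorem \ref{th:fluct}).
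\end{result}

The proof in \cite{Gab2} has three layers. The first is the list of five dualities \cite[Theorem 4.1]{Gab2}, which is quoted from the literature \cite{GW,HR,BS}. The second is the convergence of finite-dimensional cumulants \cite[Theorem 4.2]{Gab2}, which is drawn from \cite{Gab1}. The third is the factorization of an averaged tensor product. The simplification is in the first layer: the five dualities give way to one evaluation and one change of sign. This also yields the uniqueness of the coefficients and a formula for them. For the other two layers we follow Gabriel's ideas and prove the little that is needed. His finite-dimensional cumulants generalize those of Capitaine and Casalis \cite{CC}.

Roots of unity were used to compute classical cumulants by Good \cite{Good}. Our vectors are the coefficients in Lehner's partitioned form of Good's formula \cite[Proposition 2.8]{Leh1}, applied here to the $2k$ row and column indices of $k$ matrices. The closest earlier argument we know is Lehner's version of Maxwell's theorem \cite[Section 2]{Leh2}. He shows, by a multilinear expansion and an inequality on the entries of an orthogonal matrix, that a spherically symmetric exchangeable sequence has only pair cumulants. We observe instead that Good's vectors are eigenvectors of suitable elements of each group, the bistochastic group included. That invariants are spanned by partitions is of course classical; only the proof is offered as new.

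Particular groups have been treated by other methods. Male \cite{Male} handles $\mathfrak S(N)$ by counting, in the language of traffics. The Weingarten calculus of Collins and \'Sniady \cite{CS} handles $U(N)$ and $O(N)$, and itself starts from the dualities.

\subsection{Definitions on partitions and moments}
\label{sec:def}

The following notions are those of \cite{Gab1,Gab2}.

\begin{enumerate}
\item \textbf{Partitions.} $\PP_k$ is the set of partitions of $X_k=\{1,\dots,k,1',\dots,k'\}$, and $\A_k$ is the set of those in $\A$. The pairs $\{j,j'\}$ are the \emph{columns}, and they form the partition $\id_k$. We write $q\trianglelefteq p$ if $q$ is finer than $p$, and $p\vee q$ for the finest partition coarser than both. Placing $q\in\PP_k$ and $r\in\PP_l$ side by side gives $q\otimes r\in\PP_{k+l}$. It is in $\A$ if and only if $q$ and $r$ are.

\item \textbf{Blocks and cycles.} $\nc(p)$ is the number of blocks of $p$. The blocks of $p\vee\id_k$ are the \emph{cycles} of $p$, and $\cy(p)$ is their number. We set $\w(p)=\nc(p)-\cy(p)$.

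\item \textbf{Geodesic order.} Let $d(p,q)=\frac12(\nc(p)+\nc(q))-\nc(p\vee q)$, which is positive for $p\neq q$. The \emph{defect} is
\[
\df(q,p)=d(\id_k,q)+d(q,p)-d(\id_k,p)=\w(q)+\cy(p)-\nc(p\vee q).
\]
We write $q\leq p$ when it is zero.

\item \textbf{Tensors.} A \emph{tensor of order $k$} is an endomorphism $E$ of $(\mathbb C^N)^{\otimes k}$. For $I=(i_x)_{x\in X_k}\in\{1,\dots,N\}^{X_k}$, we denote by $E(I)$ its entry with row index $(i_{1'},\dots,i_{k'})$ and column index $(i_1,\dots,i_k)$. The partition of $X_k$ into level sets of $I$ is $\Ker(I)$.

\item \textbf{Tensors of partitions.} The tensor $T_p$ has entries $T_p(I)=\delta_{p\trianglelefteq\Ker(I)}$, and $D_p=N^{-\w(p)}T_p$. Note that $D_q\otimes D_r=D_{q\otimes r}$.

\item \textbf{Moments.} The $p$-moment of $E$ is
\[
m_p(E)=N^{-\cy(p)}\,\Tr(ET_p^*)=N^{-\cy(p)}\sum_{I\,:\,p\trianglelefteq\Ker(I)}E(I).
\]
The $\A$-moments are those with $p\in\A_k$. Exactly $N^{\nc(p\vee q)}$ multi-indices are constant on the blocks of both $p$ and $q$, so
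\begin{equation}\label{eq:gram}
m_p(D_q)=N^{-\df(q,p)}.
\end{equation}
\end{enumerate}

The first lemma, whose proof uses a decomposition of the defect found in \cite{Gab1}, is needed to define cumulants.

\begin{lemma}\label{lem:defect}
The defect is a nonnegative integer, and $q\leq p$ implies $q\trianglelefteq p\vee\id_k$. The matrix $Z=(\delta_{q\leq p})_{p,q\in\A_k}$ is invertible.
\end{lemma}

\begin{proof}
Merging two blocks lowers $\nc$ by one and $\cy$ by zero or one, so it increases neither $\cy$ nor $\w$. Both brackets in
\[
\df(q,p)=[\w(q)-\w(p\vee q)]+[\cy(p)-\cy(p\vee q)]
\]
are therefore nonnegative. If the second vanishes, then $p\vee q\vee\id_k=p\vee\id_k$. Finally, $q\leq p$ and $q\neq p$ imply $d(\id_k,q)<d(\id_k,p)$. Hence $Z$ is triangular with unit diagonal when $\A_k$ is listed by increasing $d(\id_k,\cdot)$.
\end{proof}

The second lemma lets us pass from a family of matrices to the algebra it generates. Polynomials are noncommutative, and their coefficients do not depend on $N$.

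\begin{lemma}\label{lem:poly}
Let $p\in\A_k$ and let $A_1,\dots,A_k$ be polynomials in some matrices. Then $m_p(A_1\otimes\dots\otimes A_k)$ is a linear combination, independent of $N$, of $\A$-moments of tensor products of these matrices.
\end{lemma}

\begin{proof}
By multilinearity we may take monomials. If $A_s=BC$, write out the matrix product, keeping $B$ in column $s$ and putting $C$ in a new column $t$. In $p$, this renames the point $s$ as $t$ and adds the block $\{s,t'\}$. Column $t$ joins the cycle of column $s$, so $\cy$ is unchanged.

If $A_s=\mathrm{Id}$, merge the blocks of $s$ and $s'$ and delete these two points. Either $\cy$ is unchanged, or the merged block disappears; in that case one cycle is lost, and the free summation index supplies the missing factor $N$. By Table \ref{table}, both operations preserve $\A$.
\end{proof}

For each $N$, consider a family of random matrices, indexed by a set which does not depend on $N$. If $\bA=(A_1,\dots,A_k)$ is a tuple of polynomials in this family, its \emph{mean tensor} is $E_N(\bA)=\E[A_1\otimes\dots\otimes A_k]$.

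\begin{definition}
The family \emph{converges in $\A$-distribution} if $m_p(E_N(\bA))$ has a limit $m_p(\bA)$ for all $k$, all $\bA$ and all $p\in\A_k$. Its \emph{asymptotic $\A$-cumulants} $\kappa^\A_q(\bA)$ are then the unique solution of
\begin{equation}\label{eq:cum}
m_p(\bA)=\sum_{q\in\A_k,\ q\leq p}\kappa^\A_q(\bA),\qquad p\in\A_k.
\end{equation}
\end{definition}

\begin{definition}
Two families are \emph{asymptotically $\A$-free} if their union converges in $\A$-distribution and the following holds. For every $k$-tuple $\bA$ of polynomials in the first family, every $l$-tuple $\bB$ of polynomials in the second, and every $p\in\A_{k+l}$,
\begin{equation}\label{eq:free}
\kappa^\A_p(\bA,\bB)=
\begin{cases}
\kappa^\A_q(\bA)\,\kappa^\A_r(\bB)&\text{if $p=q\otimes r$ with $q\in\A_k$, $r\in\A_l$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

The two lines are the factorization property and the compatibility condition of \cite{Gab2}. Moments and the order $\leq$ are equivariant under permutations of the columns, so there is no loss in listing $\bA$ first.

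\section{Roots of unity and finite-dimensional cumulants}
\label{sec:roots}

\subsection{Tensors as multilinear forms}

For a tuple $v=(v_x)_{x\in X_k}$ of vectors of $\mathbb C^N$, let $E[v]=\sum_I E(I)\prod_x v_x(i_x)$. In particular,
\begin{equation}\label{eq:Tv}
T_p[v]=\prod_{b\in p}\Big(\sum_{i=1}^N\prod_{x\in b}v_x(i)\Big).
\end{equation}
For $g\in U(N)$, let $E^g=(g^*)^{\otimes k}Eg^{\otimes k}$. Then $E^g[v]=E[g\cdot v]$, where $g\cdot v$ is obtained by applying $g$ to each $v_j$ and $\bar g$ to each $v_{j'}$. The tensor $E$ is \emph{$\G(\A)$-invariant} if $E^g=E$ for every $g\in\G(\A)(N)$. The mean tensors of an invariant family have this property, since conjugation commutes with taking polynomials.

The factor of an allowed block in \eqref{eq:Tv} is preserved by the corresponding group. Indeed, permutations only reorder the sum, and signs cancel on an even block. Orthogonal matrices preserve ${}^tv_xv_y$, those of $B(N)$ also preserve $\sum_iv_x(i)$, and unitary matrices preserve ${}^tv_{j'}v_i$. So $T_p$ is invariant for $p\in\A_k$, and by cyclicity of the trace,
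\begin{equation}\label{eq:inv}
m_p(E^g)=m_p(E),\qquad p\in\A_k,\ g\in\G(\A)(N).
\end{equation}

\subsection{The expansion of an invariant tensor}

Let $N\geq 2k$ and $q\in\PP_k$. Choose disjoint sets $S_b\subset\{1,\dots,N\}$, one for each block $b$ of $q$, with $\#S_b=\#b$.

\begin{definition}
For a block $b$ of size $m$, let $u_b$ be the vector which vanishes outside $S_b$ and whose coordinates in $S_b$ list the $m$-th roots of unity. The tuple $u^q$ is given by $u^q_x=u_b$ for $x\in b$.
\end{definition}

All we use about these vectors is that their supports are disjoint and that
\begin{equation}\label{eq:roots}
\sum_iu_b(i)^s=0\quad\text{for }1\leq s<m,\qquad\qquad\sum_iu_b(i)^m=m.
\end{equation}

\begin{lemma}\label{lem:dual}
For $p,q\in\PP_k$, we have $T_p[u^q]=\delta_{p=q}\prod_{b\in q}\#b$.
\end{lemma}

\begin{proof}
Consider the factor of a block $a$ of $p$ in \eqref{eq:Tv}. If $a$ meets two blocks of $q$, it is zero because the supports are disjoint. If $a$ is contained in a block $b$ of $q$, then by \eqref{eq:roots} it is zero unless $a=b$, and then it equals $\#b$.
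\end{proof}

\begin{theorem}\label{th:expansion}
Let $N\geq2k$ and let $E$ be a $\G(\A)$-invariant tensor of order $k$. Then $E$ has a unique expansion on $(D_q)_{q\in\PP_k}$, and only partitions of $\A_k$ occur:
\[
E=\sum_{q\in\A_k}\kappa_q(E)\,D_q,\qquad\text{where}\quad\kappa_q(E)=\frac{E[u^q]}{D_q[u^q]}.
\]
\end{theorem}

\begin{proof}
Since the group contains the permutation matrices, $E(I)=f(\Ker(I))$ for some function $f$ on $\PP_k$. Solving the triangular system $f(p)=\sum_{q\trianglelefteq p}c_q$ gives $E=\sum_{q\in\PP_k}c_qT_q$. Evaluation on $u^q$ gives, by Lemma \ref{lem:dual}, the uniqueness and the value of the coefficients.

It remains to show that $E[u^q]=0$ when $q$ has a block $b$ which is not allowed. By invariance, it is enough to find $g\in\G(\A)(N)$ such that $E[g\cdot u^q]=-E[u^q]$. Let $m=\#b$. By Table \ref{table}, at least one of the following cases occurs. In each of them, $g$ and $\bar g$ fix the vectors of the other blocks.
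\begin{enumerate}
\item \emph{$m$ is odd and $\A\in\{\mathcal H,\mathcal B,\mathfrak S\}$.} Let $g\in H(N)$ multiply the coordinates in $S_b$ by $-1$. This produces the factor $(-1)^m=-1$.

\item \emph{$m\geq3$ and $\A\in\{\mathcal Bs,\mathcal B,\mathfrak S\}$.} By \eqref{eq:roots} with $s=2$, the real and imaginary parts of $u_b$ are orthogonal and have the same length. So there is a rotation $g$ of the real plane they span such that $gu_b=e^{\sqrt{-1}\,\pi/m}u_b$; we extend it by the identity on the orthogonal complement. By \eqref{eq:roots} with $s=1$, this complement contains $(1,\dots,1)$, so $g\in B(N)$. As $\bar g=g$, the factor is $(e^{\sqrt{-1}\,\pi/m})^m=-1$.

\item \emph{$b=\{i,j\}$ or $b=\{i',j'\}$, and $\A=\mathfrak S$.} Let $g\in U(N)$ multiply the coordinates in $S_b$ by $\sqrt{-1}$. The factor is $(\pm\sqrt{-1})^2=-1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Passing to the limit}

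For any tensor $E$, let $\langle E\rangle=\int E^g\,dg$ be its average for the Haar probability measure of $\G(\A)(N)$. This is an invariant tensor. The numbers $\kappa_q(\langle E\rangle)$, $q\in\A_k$, are the \emph{finite-dimensional $\A$-cumulants} of \cite{Gab2}.

\begin{proposition}\label{prop:limit}
Let $(E_N)$ be a sequence of tensors of order $k$. Its $\A$-moments converge if and only if its finite-dimensional $\A$-cumulants converge. The limits are then related by \eqref{eq:cum}.
\end{proposition}

\begin{proof}
By \eqref{eq:inv}, Theorem \ref{th:expansion} and \eqref{eq:gram}, for $p\in\A_k$ and $N\geq2k$,
\begin{equation}\label{eq:ZN}
m_p(E_N)=m_p(\langle E_N\rangle)=\sum_{q\in\A_k}N^{-\df(q,p)}\,\kappa_q(\langle E_N\rangle).
\end{equation}
By Lemma \ref{lem:defect}, the matrix $Z_N=(N^{-\df(q,p)})_{p,q\in\A_k}$ tends to the invertible matrix $Z$. Hence $Z_N$ is invertible for large $N$, and $Z_N^{-1}\to Z^{-1}$.
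\end{proof}

\section{From invariance and independence to $\A$-freeness}
\label{sec:main}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5.1]{Gab2}}]\label{th:main}
For each $N$, let $(M_i^N)_{i\in\mathcal I}$ and $(L_j^N)_{j\in\mathcal J}$ be two independent families of random matrices. Suppose that each converges in $\A$-distribution and that the second is invariant under $\G(\A)(N)$. Then the two families are asymptotically $\A$-free. Moreover, the finite-dimensional cumulants satisfy \eqref{eq:free} exactly as soon as $N\geq2(k+l)$.
\end{theorem}

\begin{proof}
Take $\bA$ and $\bB$ as in \eqref{eq:free}, and write $E_N=E_N(\bA)$ and $F_N=E_N(\bB)$. By independence, the mean tensor of $(\bA,\bB)$ is $E_N\otimes F_N$. Since $F_N$ is invariant, $(E_N\otimes F_N)^g=E_N^g\otimes F_N$. We average over $g$ and apply Theorem \ref{th:expansion} to each factor:
\begin{equation}\label{eq:key}
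\langle E_N\otimes F_N\rangle=\langle E_N\rangle\otimes F_N
=\sum_{q\in\A_k,\ r\in\A_l}\kappa_q(\langle E_N\rangle)\,\kappa_r(F_N)\,D_{q\otimes r}.
\end{equation}
The expansion is unique for $N\geq2(k+l)$, which proves the last assertion.

By Proposition \ref{prop:limit}, $\kappa_q(\langle E_N\rangle)\to\kappa_q^\A(\bA)$ and $\kappa_r(F_N)\to\kappa_r^\A(\bB)$. So the finite-dimensional cumulants of $E_N\otimes F_N$ converge to the right-hand side of \eqref{eq:free}. By the other direction of Proposition \ref{prop:limit}, the $\A$-moments of $E_N\otimes F_N$ converge, and these limits of cumulants solve \eqref{eq:cum}. After reordering the columns, Lemma \ref{lem:poly} shows that the union of the two families converges in $\A$-distribution, and \eqref{eq:free} is proved.
\end{proof}

\subsection{On the invariance hypothesis}

A family which converges in $\PP$-distribution is \emph{asymptotically $\G(\A)$-invariant} if $\kappa^\PP_p=\kappa^\A_p$ for $p\in\A$ and $\kappa^\PP_p=0$ otherwise. We recover the convergence statement of \cite[Theorem 4.3]{Gab2}.

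\begin{corollary}\label{cor:P}
A $\G(\A)$-invariant family which converges in $\A$-distribution also converges in $\PP$-distribution, and is asymptotically $\G(\A)$-invariant.
\end{corollary}

\begin{proof}
Each mean tensor equals its average over $\G(\A)(N)$, and also its average over $\mathfrak S(N)$. Its coefficients vanish outside $\A$, and converge by Proposition \ref{prop:limit}. Now apply that proposition to the class $\PP$.
\end{proof}

\begin{remark}\label{rem:strong}
Theorem 5.2 of \cite{Gab2} is a variant for families which converge in $\PP$-distribution. It replaces invariance by asymptotic invariance, together with the condition that $N^{\w(p)}|F_N(I)-F_N(I')|\to0$, uniformly over $I,I'$ with kernel $p$, for the mean tensors $F_N$ of the matrices of the second family. We do not reprove it, because it needs a further hypothesis.

Indeed, let $W$ be the diagonal matrix of the $N$-th roots of unity, and take $M=NW$ and $L=N^{-1}W^{-1}$. For $1\leq k<N$, all moments of $M^{\otimes k}$ and $L^{\otimes k}$ are zero, being products of normalized traces of powers. The nonzero entries of $L^{\otimes k}$ have modulus $N^{-k}$ and a kernel $p$ with $\w(p)=0$. So all the hypotheses hold. But $\frac1N\Tr(ML)=1$, whereas \eqref{eq:free} would force the limit to be $0$.
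\end{remark}

\section{Convergence of L\'evy processes}
\label{sec:levy}

\subsection{The two convolutions}

Let $q,r\in\PP_k$. Gluing the unprimed points of $q$ to the primed points of $r$, and then erasing them, gives a partition $q\circ r$. Summing over the middle indices shows that $T_qT_r=N^\ell T_{q\circ r}$, where $\ell$ counts the components which lie entirely in the erased row. Thus there is an integer $\eta(q,r)$ such that
\begin{equation}\label{eq:eta}
D_qD_r=N^{-\eta(q,r)}D_{q\circ r}.
\end{equation}

\begin{lemma}\label{lem:eta}
We have $\eta(q,r)\geq0$. If $\eta(q,r)=0$ and $q\circ r=p_1\otimes p_2$, then $q=q_1\otimes q_2$ and $r=r_1\otimes r_2$, where $q_i$ and $r_i$ have the same number of columns as $p_i$.
\end{lemma}

\begin{proof}
Let $p=q\circ r$. Writing out a product in every column, as in Lemma \ref{lem:poly}, gives $m_p(EF)=m_{\tilde p}(E\otimes F)$ for all tensors $E,F$. Here the cycles of $\tilde p\in\PP_{2k}$ are those of $p$, with column $k+j$ joined to column $j$. For $E=D_q$ and $F=D_r$, equations \eqref{eq:gram} and \eqref{eq:eta} give $\eta(q,r)=\df(q\otimes r,\tilde p)$. Both claims now follow from Lemma \ref{lem:defect}.
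\end{proof}

For functions $\phi,\psi$ on $\PP=\bigcup_k\PP_k$, the convolutions of \cite{Gab1} are
\[
(\phi\boxplus\psi)(p)=\sum_S\phi(p_S)\,\psi(p_{S^c}),\qquad
(\phi\boxtimes\psi)(p)=\sum_{q\circ r=p,\ \eta(q,r)=0}\phi(q)\,\psi(r).
\]
In the first sum, $S$ runs over the unions of cycles of $p$, and $p_S$ is the restriction of $p$ to $S$. We write $\boxdot$ for either convolution and $\epsilon$ for its unit. This unit is the indicator of the empty partition for $\boxplus$, and of $\{\id_k:k\geq0\}$ for $\boxtimes$.

\subsection{The convergence theorem}

For each $N$, let $(X_t)_{t\geq0}$ be a $\G(\A)$-invariant L\'evy process of matrices. The processes are either all additive, with $X_0=0$, $X_{s,t}=X_s-X_t$ and $\boxdot=\boxplus$, or all multiplicative, with $X_0=\mathrm{Id}$, $X_{s,t}=X_sX_t^{-1}$ and $\boxdot=\boxtimes$. For $s\geq t$, the increment $X_{s,t}$ is independent of $(X_u)_{u\leq t}$ and has the law of $X_{s-t}$.

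As in \cite{Gab2}, we suppose that the generators $G_k^N=\frac{d}{dt}\big|_{t=0}\E[X_t^{\otimes k}]$ exist and that their $\A$-moments converge. They are invariant tensors, so by Proposition \ref{prop:limit} the limit $\mathcal R(G)(p)=\lim_N\kappa_p(G^N_k)$ exists for every $p\in\PP_k$.

\begin{theorem}[{\cite[Theorem 6.1]{Gab2}}]\label{th:levy}
Under these hypotheses:
\begin{enumerate}
\item the family of all increments, which includes $X_t=X_{t,0}$, converges in $\PP$-distribution and is asymptotically $\G(\A)$-invariant, with
\[
\kappa^\PP_p(X_{s,t},\dots,X_{s,t})=e^{\boxdot(s-t)\mathcal R(G)}(p);
\]
\item for every $t$, the families $(X_u)_{u\leq t}$ and $(X_{s,t})_{s\geq t}$ are asymptotically $\A$-free;
\item if $\mathcal R(G)(p_1\otimes p_2)=\mathcal R(G)(p_1)\,\epsilon(p_2)+\epsilon(p_1)\,\mathcal R(G)(p_2)$ for all $p_1,p_2$, then the limiting moments factorize: $m_{p_1\otimes p_2}(\bA,\bB)=m_{p_1}(\bA)\,m_{p_2}(\bB)$ for all tuples $\bA,\bB$ of polynomials in the increments.
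\end{enumerate}
\end{theorem}

The first two assertions express, in terms of increments, that the limit is an invariant $\boxdot$-$\A$-L\'evy process. The hypothesis of the third is called condensation, or weak condensation, in \cite{Gab2}.

\begin{proof}
Fix $K$ and let $N\geq2K$. Consider sequences $E=(E_k)_{k\leq K}$ of permutation-invariant tensors, $E_k$ having order $k$. In the multiplicative case, let $(E*F)_k=E_kF_k$. In the additive case, let $(E*F)_k$ be the sum, over all sets $S$ of columns, of $E_{\#S}$ placed on $S$ tensored with $F_{k-\#S}$ placed on the other columns. This defines a finite-dimensional algebra.

By independence and stationarity, $\Phi_t=(\E[X_t^{\otimes k}])_{k\leq K}$ satisfies $\Phi_t=(\Phi_{t/n})^{*n}$. Letting $n\to\infty$ gives $\Phi_t=e^{*tG^N}$. In the basis $(D_p)$, the structure constants of $*$ are those of $\boxplus$ in the additive case. In the multiplicative case they converge to those of $\boxtimes$, by \eqref{eq:eta} and Lemma \ref{lem:eta}. The exponential is continuous in its argument and in the structure constants, so
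\[
\kappa_p\big(\E[X_t^{\otimes k}]\big)\longrightarrow e^{\boxdot t\mathcal R(G)}(p).
\]

Now fix times $0=t_0<\dots<t_n$ and let $Y_i=X_{t_i,t_{i-1}}$. These matrices are independent. Up to the order of the columns, the mean tensor of $(Y_{i_1},\dots,Y_{i_k})$ is thus a tensor product of tensors $\E[X_{t_i-t_{i-1}}^{\otimes k_i}]$. Its coefficients are zero or products of theirs, so they converge, and its $\PP$-moments converge too. Every increment between two of the fixed times is a polynomial in the $Y_i$. Lemma \ref{lem:poly} and Corollary \ref{cor:P} then give (1), and Theorem \ref{th:main} gives (2).

For (3), set $\Delta\phi(p_1,p_2)=\phi(p_1\otimes p_2)$. The map $\Delta$ preserves units and carries $\boxdot$ to the convolution in both variables. This is clear for $\boxplus$. For $\boxtimes$, it follows from Lemma \ref{lem:eta} and the additivity of $\eta$ under $\otimes$. The hypothesis reads $\Delta\mathcal R(G)=\mathcal R(G)\otimes\epsilon+\epsilon\otimes\mathcal R(G)$, a sum of two commuting terms. Therefore
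\[
\Delta e^{\boxdot t\mathcal R(G)}=e^{\boxdot t\mathcal R(G)}\otimes e^{\boxdot t\mathcal R(G)}.
\]
So the asymptotic cumulants of each $Y_i$ factorize over $\otimes$, and by the previous paragraph their joint cumulants do too. By Lemma \ref{lem:defect} and the additivity of the defect, $q\leq p_1\otimes p_2$ holds exactly when $q=q_1\otimes q_2$ with $q_1\leq p_1$ and $q_2\leq p_2$. Hence \eqref{eq:cum} shows that the moments of the $Y_i$ factorize. The reductions of Lemma \ref{lem:poly} act on one column at a time, so the same holds for polynomials.
\end{proof}

\section{Higher orders of fluctuations}
\label{sec:fluct}

A sequence has an \emph{expansion of order $n$} if it is of the form $\sum_{i=0}^na_iN^{-i}+o(N^{-n})$. When a finite-dimensional $\A$-cumulant has such an expansion, we denote its coefficients by $\kappa_p^{(i)}$.

\begin{theorem}[{\cite[Theorem 8.5]{Gab2}}]\label{th:fluct}
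In Theorem \ref{th:main}, suppose also that the $\A$-moments of each family have expansions of order $n$. Then so do the $\A$-moments and the finite-dimensional $\A$-cumulants of their union. For $0\leq i\leq n$, $q\in\A_k$ and $r\in\A_l$,
\[
\kappa^{(i)}_{q\otimes r}(\bA,\bB)=\sum_{j=0}^i\kappa_q^{(j)}(\bA)\,\kappa_r^{(i-j)}(\bB),
\]
and $\kappa_p^{(i)}(\bA,\bB)=0$ for all other $p\in\A_{k+l}$.
\end{theorem}

\begin{proof}
The matrix $Z_N$ of \eqref{eq:ZN} is a polynomial in $1/N$ with invertible constant term. For large $N$, its inverse is therefore a convergent power series in $1/N$. So the moments of a sequence of tensors have expansions of order $n$ if and only if its cumulants do. It remains to multiply the two expansions in \eqref{eq:key}, and to use Lemma \ref{lem:poly} for mixed polynomials.
\end{proof}

\section{Conclusion}

The argument uses the permutation matrices and, for each block which is not allowed, one more matrix: a change of signs, a plane rotation or a change of phases. It says nothing about invariant tensors when $N<2k$, a range which plays no role in the limit. We end with two questions.
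\begin{enumerate}
\item What is the weakest additional assumption under which the variant discussed in Remark \ref{rem:strong} holds?
\item Is there an equally simple family of test vectors for the symplectic group, which does not contain all the permutation matrices?
\end{enumerate}

\end{document}
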